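\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nnthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\bphi}{{\boldsymbol\varphi}}

\begin{document}

\begin{center}
{\sc\large A short proof of the Levin--Peres theorem\\
on coins tossed along a hidden random walk}

\vspace{.2in}
{\sc Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Finitely many biased coins are placed on $\Z$ among fair ones, and an
unseen random walker reports one toss of the local coin at every step.
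Levin and Peres proved that the reports determine the biases up to a
shift and a reflection. They also proved this with arbitrary
distributions in place of coins. We give a short, self-contained proof
of their general theorem, in which the distributions are read off from
two-, three- and four-point correlations by one explicit formula.
\end{abstract}

\section{Introduction}

A coin has {\em bias} $\theta\in[-1,1]$ if it shows $+1$ with probability
$(1+\theta)/2$ and $-1$ otherwise. It is {\em fair} when $\theta=0$.

Place a coin of bias $\theta(z)$ at each $z\in\Z$, and let
$S=\{S_n\}_{n\ge0}$ be simple random walk started at $0$. At time $n$
the coin at $S_n$ is tossed. We are told the outcome $X_n$, but never the
position $S_n$. How much do the outcomes reveal about the coins?
Harris and Keane settled the case of one biased coin:

\begin{nnthm}[{\cite[Theorem 2]{HK}}]
If $\theta(z)=0$ for all $z\neq0$, then $\theta(0)$ is the almost sure
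limit of a sequence of estimators computed from $X_1,\dots,X_n$.
\end{nnthm}

Levin, Pemantle and Peres \cite{LPP} studied the one-coin problem for
general renewal processes. Levin and Peres then treated any finite number
of biased coins. Below, an {\em isometry} of $\Z$ is a map
$z\mapsto z_0\pm z$.

\begin{thm}[\cite{LP}]\label{thm:coins}
There are estimators $\theta_n:\Z\to\R$, computed from $X_1,\dots,X_n$
alone, with the following property. For every finitely supported
$\theta:\Z\to[-1,1]$ there is a nonrandom isometry $T$ such that, almost
surely, $\theta_n(z)\to\theta(Tz)$ for all $z\in\Z$.
\end{thm}

Their main result, Theorem \ref{thm:main} below, allows arbitrary
distributions on $\R$ and symmetric walks of finite variance. The purpose
of this paper is to prove it more simply.

We keep the plan of \cite{LP}: estimate correlations in time, convert
them into correlations in space, and use a gap of maximal length to pin
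two points at the outermost biased coins. The conversion is essentially
theirs, and we reprove it in a few lines. The simplification lies in the
other steps.

\begin{itemize}
\item The reconstruction in \cite{LP} is an induction over sites, using
correlations of up to eight points, followed by an induction over test
functions. Each stage has to decide between two orientations. We allow a
different test function at each point and put the maximal gap in the
middle of a four-point correlation. One formula then gives all sites and
all test functions at once, with a single choice of sign
(Proposition \ref{prop:rule}).

\item Like \cite{LPP} and \cite{LP}, we estimate by averaging over blocks
of time. We first separate the noise of the observations from that of the
walk. The blocks can then be taken to be $[i!,(i+1)!)$, whatever the
coins are, and orthogonality gives an explicit error bound. This removes
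the local limit theorem, the strong law for weakly correlated variables,
the diagonal argument, and the separate estimation of the length of the
biased region. Periodic walks need no special treatment.
\end{itemize}

In the related {\em scenery} problems the walker reports a fixed color at
each site; see Benjamini and Kesten \cite{BK} and the survey \cite{Ke}.
For colorings of cycles and of finite abelian groups, a passage from
temporal to spatial correlations is also used by Matzinger and Lember
\cite{ML} and by Finucane, Tamuz and Yaari \cite{FTY}. The idea of reading
a finite sequence from a higher correlation with one lag maximal is known
in signal processing from the work of Giannakis \cite{Gi}.
Proposition \ref{prop:rule} is an analogue of his formula for the case in
which the signs of the lags are lost.

Section \ref{sec:defns} states the general theorem. Section
\ref{sec:ingr} shows how to estimate the correlations, and Section
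\ref{sec:proofs} uses them to recover first coins and then general
distributions. Section \ref{sec:open} discusses some remaining questions.

\section{Definitions and Statement of the Theorem}\label{sec:defns}

Throughout, $S$ is a random walk on $\Z$ with $S_0=0$ and a known step
distribution $q$. We assume that
\begin{equation}\label{eq:q}
q(z)=q(-z),\qquad \sigma^2=\sum_z z^2q(z)<\infty,\qquad
S\text{ is irreducible}.
\end{equation}
Its $t$-step transition probabilities are written $P^t(x,y)$.
Fix a known probability measure $\alpha$ on $\R$.

\begin{defn}
A {\em stochastic scenery} $\eta$ assigns a Borel probability measure
$\eta(z)$ on $\R$ to every $z\in\Z$. We call it {\em finite} if
$\eta(z)=\alpha$ for all but finitely many $z$. In that case $[a,b]$
denotes the smallest interval containing $\{z:\eta(z)\ne\alpha\}$, and
$\ell=b-a$. If $\eta\equiv\alpha$, we put $a=b=0$.
\end{defn}

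\begin{defn}
The {\em observations} $X=\{X_n\}_{n\ge0}$ are random variables which,
given $S$, are independent, with $X_n$ having law $\eta(S_n)$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.3]{LP}}]\label{thm:main}
Assume \eqref{eq:q}. There is a measurable map $X\mapsto\hat\eta$,
depending only on $q$ and $\alpha$, with the following property. For every
finite stochastic scenery $\eta$ there is a nonrandom isometry $T$ such
that
\[
\hat\eta=\eta\circ T\quad\text{almost surely}.
\]
\end{thm}

\begin{rmk*}
The statement in \cite{LP} assumes that $S$ has period one, which we do
not need. Irreducibility is implicit there, and it is necessary, since a
walk confined to a proper subgroup says nothing about the other sites.
A different starting point amounts to a shift of $\eta$. As noted in
\cite{LP}, $\alpha$ need not be supplied: the walk spends a vanishing
fraction of its time in $[a,b]$, so $\alpha$ is almost surely the limiting
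empirical distribution of the observations.
\end{rmk*}

\section{The ingredients}\label{sec:ingr}

We first state that temporal correlations can be estimated from $X$
(Proposition \ref{prop:p}). From this we deduce the same for spatial
correlations (Proposition \ref{prop:Q}). The proof of Proposition
\ref{prop:p} closes the section.

Fix a finite stochastic scenery $\eta$. The positive constants $c,C$
depend only on $q$, and $C_\eta$ depends only on $q$ and $\eta$. They may
change from one occurrence to the next. We write
$\|Y\|_2=(\E Y^2)^{1/2}$. A {\em statistic} is a measurable function of
$X_1,\dots,X_n$, for some nonrandom $n$, defined without reference to
$\eta$.

\begin{defn}
A {\em test function} is a Borel map $\phi:\R\to[-1,1]$ with
$\int\phi\,d\alpha=0$. We put $\bar\phi(z)=\int\phi\,d\eta(z)$, so that
$\bar\phi$ vanishes outside $[a,b]$. Let $s\ge1$ and let
$\bphi=(\phi_0,\dots,\phi_s)$ be test functions. For
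$\bt\in\{1,2,\dots\}^s$ and $\bd\in\{0,1,\dots\}^s$, the {\em temporal}
and {\em spatial correlations} are
\begin{align}
p_\bt(\bphi)&=\sum_{z_0,\dots,z_s\in\Z}\ \prod_{i=0}^s\bar\phi_i(z_i)
 \prod_{i=1}^sP^{t_i}(z_{i-1},z_i),\label{eq:p}\\
Q_\bd(\bphi)&=\sum_{z_0,\dots,z_s\in\Z}\ \prod_{i=0}^s\bar\phi_i(z_i)
 \prod_{i=1}^s\one\{|z_i-z_{i-1}|=d_i\}.\label{eq:Q}
\end{align}
\end{defn}

\begin{prop}\label{prop:p}
For all $\bt$, $\bphi$ and $N\ge1$ there is a statistic
$\hat p^N_\bt(\bphi)$ such that, with $|\bt|=t_1+\dots+t_s$,
\[
\|\hat p^N_\bt(\bphi)-p_\bt(\bphi)\|_2\le C_\eta\sqrt{|\bt|/N}.
\]
\end{prop}

We need two standard facts about the characteristic function
$\psi(u)=\sum_zq(z)\cos(zu)$:
\begin{gather}
P^t(0,z)=\frac1{2\pi}\int_{-\pi}^\pi\psi(u)^t\cos(zu)\,du,
\label{eq:fourier}\\
cu^2\le1-\psi(u)\le Cu^2\qquad(|u|\le\pi).\label{eq:psi}
\end{gather}
The first is Fourier inversion. For the second, note that
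$(1-\psi(u))/u^2$ is continuous and, by irreducibility, positive on
$0<|u|\le\pi$, and that it tends to $\sigma^2/2>0$ as $u\to0$.

The next lemma is a form of \cite[Lemma 3.3]{LP}. As there, the proof
localizes at $u=0$.

\begin{lem}\label{lem:span}
For all integers $m,d\ge0$ there are real numbers $\lambda_{m,d}(t)$,
$t\ge1$, only finitely many of them nonzero, such that
\[
\sum_{t\ge1}\lambda_{m,d}(t)P^t(x,y)=\one\{|x-y|=d\}
\qquad\text{whenever }|x-y|\le m.
\]
\end{lem}

\begin{proof}
Since $P^t(x,y)=P^t(0,|x-y|)$, it suffices to show that the vectors
$(P^t(0,j))_{j=0}^m$, $t\ge1$, span $\R^{m+1}$. If they do not, then by
\eqref{eq:fourier} some nonzero $g(u)=\sum_{j=0}^m\gamma_j\cos(ju)$
satisfies $\int_{-\pi}^\pi g\,\psi^t\,du=0$ for all $t\ge1$.

The function $g$ is even and has isolated zeros, so it has one strict sign
on $0<|u|<\delta$ for some $\delta\in(0,\pi)$. By \eqref{eq:psi} there is
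$\rho\in(0,1)$ with $\psi\le\rho$ on $\delta\le|u|\le\pi$. Approximating
$x\mapsto(x-\rho)_+$ uniformly on $[-1,1]$ by polynomials without constant
term, we get
\[
\int_{-\pi}^\pi g(u)\,(\psi(u)-\rho)_+\,du=0.
\]
But the integrand never changes sign, and it is nonzero for small
$u\neq0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:Q}
For all $\bd$ and $\bphi$ there are statistics $\hat Q^m_\bd(\bphi)$,
$m\ge0$, such that
\begin{equation}\label{eq:rate}
\|\hat Q^m_\bd(\bphi)-Q_\bd(\bphi)\|_2\le C_\eta2^{-m}
\qquad\text{for all }m\ge\ell.
\end{equation}
In particular, $\hat Q^m_\bd(\bphi)\to Q_\bd(\bphi)$ almost surely.
\end{prop}

\begin{proof}
Put $\lambda(\bt)=\prod_{i=1}^s\lambda_{m,d_i}(t_i)$. Choose $N=N(m,\bd)$
so large that $\sum_\bt|\lambda(\bt)|\sqrt{|\bt|/N}\le2^{-m}$, and let
\[
\hat Q^m_\bd(\bphi)=\sum_\bt\lambda(\bt)\,\hat p^N_\bt(\bphi).
\]
Only sites in $[a,b]$ contribute to \eqref{eq:p} and \eqref{eq:Q}. So for
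$m\ge\ell$, Lemma \ref{lem:span} gives
$Q_\bd(\bphi)=\sum_\bt\lambda(\bt)p_\bt(\bphi)$, and \eqref{eq:rate}
follows from Proposition \ref{prop:p}. The errors are summable in $L^2$,
so they tend to $0$ almost surely.
\end{proof}

It remains to prove Proposition \ref{prop:p}. We use a lemma about the
walk alone: there are small weights on the time axis that give each fixed
site a total weight close to one.

\begin{lem}\label{lem:weights}
For each $N\ge1$ there are numbers $w_k\ge0$, $k\ge1$, only finitely many
of them nonzero, such that $\sum_kw_k^2\le C/N$ and
\[
\Big\|\sum_kw_k\one\{S_k=z\}-1\Big\|_2\le\frac{C(1+|z|)}{\sqrt N}
\qquad\text{for all }z\in\Z.
\]
\end{lem}

\begin{proof}
Let $G_n(z)=\sum_{t=0}^{n-1}P^t(0,z)$ and
$K_n=\sum_{t=0}^{n-1}\psi^t=(1-\psi^n)/(1-\psi)$. By \eqref{eq:psi},
$0\le K_n(u)\le C/u^2$ for $0<|u|\le\pi$. For $|u|\le c/\sqrt n$ we have
$\psi(u)\ge1-\frac1{2n}$, and hence $K_n(u)\ge n/2$. So
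\eqref{eq:fourier} gives
\begin{equation}\label{eq:green}
G_n(0)\ge c\sqrt n,\qquad
0\le G_n(0)-G_n(z)\le C\!\int_\R\frac{1-\cos(zu)}{u^2}\,du\le C|z|.
\end{equation}

The block of times $I_i=[i!,(i+1)!)$ has length $n_i=i\cdot i!$. Define
\[
w_k=\frac1{N\,G_{n_i}(0)}\qquad\text{for }k\in I_i,\ 1\le i\le N,
\]
and $w_k=0$ for all other $k$. By \eqref{eq:green}, each of the $N$ blocks
contributes at most $C/N^2$ to $\sum_kw_k^2$.

Now fix $z$. Let $V_i$ be the number of visits to $z$ during $I_i$,
divided by $G_{n_i}(0)$, so that
$\sum_kw_k\one\{S_k=z\}=\frac1N\sum_{i\le N}V_i$. By the Markov property,
\[
U_i:=\E[V_i\mid S_0,\dots,S_{i!}]
=\frac{G_{n_i}(z-S_{i!})}{G_{n_i}(0)}\le1.
\]
Since $\|S_{i!}\|_2=\sigma\sqrt{i!}$, the bounds \eqref{eq:green} give
\[
\|U_i-1\|_2\le\frac{C\|z-S_{i!}\|_2}{\sqrt{i\cdot i!}}
\le\frac{C(1+|z|)}{\sqrt i}.
\]
Moreover,
\[
\E V_i^2\le\frac2{G_{n_i}(0)^2}\sum_{j\in I_i}P^j(0,z)
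\sum_{k\in I_i,\,k\ge j}P^{k-j}(z,z)\le2\,\E V_i\le2.
\]
The martingale differences $V_i-U_i$ are therefore orthogonal, with second
moments at most $2$. Hence
\[
\Big\|\sum_{i\le N}(V_i-1)\Big\|_2
\le\sqrt{2N}+\sum_{i\le N}\|U_i-1\|_2\le C(1+|z|)\sqrt N.
\]
Dividing by $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
With the weights of Lemma \ref{lem:weights}, set
\[
Z_k=\phi_0(X_k)\phi_1(X_{k+t_1})\cdots\phi_s(X_{k+t_1+\dots+t_s}),
\qquad \hat p^N_\bt(\bphi)=\sum_kw_kZ_k.
\]
Let $f(z)$ be the part of the sum \eqref{eq:p} in which $z_0=z$. Then
$|f|\le1$, $f$ vanishes outside $[a,b]$, and $\sum_zf(z)=p_\bt(\bphi)$.
Writing $D_k=Z_k-f(S_k)$, we have
\[
\hat p^N_\bt(\bphi)-p_\bt(\bphi)=\sum_kw_kD_k
+\sum_{z=a}^bf(z)\Big(\sum_kw_k\one\{S_k=z\}-1\Big).
\]
The second term has $L^2$ norm at most $C_\eta/\sqrt N$, by Lemma
\ref{lem:weights}.

For the first term, let
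$\mathcal F_k=\sigma(S_0,\dots,S_k,X_0,\dots,X_{k-1})$. The times
appearing in $Z_k$ are distinct, so conditional independence and the
Markov property give $\E[Z_k\mid\mathcal F_k]=f(S_k)$. Thus
$\E[D_k\mid\mathcal F_k]=0$ and $\E D_k^2\le1$. If $k>j+|\bt|$, then $D_j$
is $\mathcal F_k$-measurable, so $\E[D_jD_k]=0$. Therefore
\[
\Big\|\sum_kw_kD_k\Big\|_2^2\le\sum_{|j-k|\le|\bt|}w_jw_k
\le(2|\bt|+1)\sum_kw_k^2\le\frac{C|\bt|}N.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:coins} and \ref{thm:main}}
\label{sec:proofs}

Split the scenery into its even and odd parts about the midpoint of
$[a,b]$. Three-point correlations will give the even part. Four-point
correlations will give the product of any two values of the odd part, and
hence the odd part up to one sign. Changing that sign reflects the
scenery.

Let $\Phi$ be a finite or infinite sequence of test functions. Consider
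the following rule, whose only input is the spatial correlations.

\begin{enumerate}
\item Let $L$ be the largest $d$ such that $Q_d(h,h)\ne0$ for some
$h\in\Phi$, and let $h$ be the first member of $\Phi$ with
$Q_L(h,h)\neq0$. If all the numbers $Q_d(h,h)$ vanish, return $R\equiv0$
and stop.

\item For $x=(i,\phi)$ and $y=(j,\phi')$ in $\{0,\dots,L\}\times\Phi$,
compute
\[
A(x)=\frac{Q_{(i,L)}(\phi,h,h)}{Q_L(h,h)},\qquad
B(x,y)=A(x)A(y)-\frac{Q_{(i,L,j)}(\phi,h,h,\phi')}{Q_L(h,h)}.
\]

\item Let $y$ be the first index, in a fixed enumeration, with $B(y,y)>0$.
Return
\[
R(x)=A(x)+\frac{B(x,y)}{\sqrt{B(y,y)}},
\]
or $R(x)=A(x)$ if there is no such $y$. Put $R(i,\phi)=0$ for
$i\notin[0,L]$.
\end{enumerate}

\begin{prop}\label{prop:rule}
Suppose that $\eta\equiv\alpha$, or that $\bar h(a)\bar h(b)\ne0$ for some
$h\in\Phi$. Then there is an isometry $T$ such that
$R(z,\phi)=\bar\phi(Tz)$ for all $z\in\Z$ and all $\phi\in\Phi$.
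\end{prop}

\begin{proof}
If $\eta\equiv\alpha$, all correlations vanish and $R\equiv0$, as required.
Otherwise, for every $h$ we have $Q_d(h,h)=0$ when $d>\ell$, while
$Q_\ell(h,h)$ equals $2\bar h(a)\bar h(b)$, or half of this if $a=b$. So
Step 1 finds $L=\ell$ and a function $h$ with
$\kappa:=Q_\ell(h,h)/2\ne0$.

For $x=(i,\phi)$, write $v(x)=\bar\phi(a+i)$ and $v^*(x)=\bar\phi(b-i)$.
In a nonzero term of $Q_{(i,\ell,j)}$ all four sites lie in $[a,b]$, and
the middle two are at distance $\ell$. Thus $(z_0,z_1,z_2,z_3)$ is
\[
(a+i,\ a,\ b,\ b-j)\qquad\text{or}\qquad(b-i,\ b,\ a,\ a+j).
\]
The same holds for $Q_{(i,\ell)}$ with the last site omitted. Hence
\begin{align*}
Q_{(i,\ell)}(\phi,h,h)&=\kappa\,\big(v(x)+v^*(x)\big),\\
Q_{(i,\ell,j)}(\phi,h,h,\phi')&=\kappa\,\big(v(x)v^*(y)+v^*(x)v(y)\big).
\end{align*}
(If $a=b$, the two tuples coincide and $\kappa$ is halved, so these
identities still hold.) Substituting in Step 2 gives
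\[
A(x)=\frac{v(x)+v^*(x)}2,\qquad
B(x,y)=\frac{v(x)-v^*(x)}2\cdot\frac{v(y)-v^*(y)}2.
\]
If Step 3 finds no $y$, then $v=v^*=R$. Otherwise
\[
R=\frac{v+v^*}2+\varepsilon\,\frac{v-v^*}2,
\]
where $\varepsilon$ is the sign of $v(y)-v^*(y)$. So $R=v$ or $R=v^*$, and
we take $Tz=a+z$ or $Tz=b-z$ accordingly.
\end{proof}

For coins, one test function is enough. The next proof applies to every
walk satisfying \eqref{eq:q}.

\begin{proof}[Proof of Theorem \ref{thm:coins}]
Let $\alpha$ be the law of a fair coin, and let $\Phi$ consist of the
single function $\phi=\operatorname{sgn}$. Then $\bar\phi=\theta$, so
Proposition \ref{prop:rule} applies and the rule returns $\theta\circ T$.

To use only finitely many observations, let {\em stage} $m\ge1$ run the
rule with $\hat Q^m$ in place of $Q$ and with $d\le m$ in Step 1. Replace
the test ``$\ne0$'' by ``greater than $1/m$ in absolute value'', and the
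test ``$>0$'' by ``$>1/m$''. Stage $m$ draws on a fixed list of $O(m^3)$
statistics. By \eqref{eq:rate} and Chebyshev's inequality, the probability
that one of them is in error by more than $m^{-2}$ is $O(m^74^{-m})$. By
the Borel--Cantelli lemma, almost surely all these errors are at most
$m^{-2}$ for all large $m$.

On this event, Step 1 eventually agrees with the exact rule. The finitely
many numbers in Step 2 then have errors $O(m^{-2})$, so Step 3 eventually
makes the same choice as the exact rule. The outputs therefore converge to
$\theta\circ T$. Finally, let $\theta_n$ be the output of the last stage
$m\le n$ whose statistics involve only $X_1,\dots,X_n$, and let
$\theta_n=0$ if there is no such stage.
\end{proof}

For general distributions we only need a larger family $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\in\Q$, let $\chi_r=\one_{(-\infty,r]}-\alpha((-\infty,r])$. Let
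$\Phi$ enumerate the test functions $(\chi_r+\chi_{r'})/2$ with
$r,r'\in\Q$. These include every $\chi_r$.

If $\eta\not\equiv\alpha$, then $\eta(a)$ and $\eta(b)$ both differ from
$\alpha$. So there are rationals $r,r'$ with $\bar\chi_r(a)\ne0$ and
$\bar\chi_{r'}(b)\ne0$. If neither $h=\chi_r$ nor $h=\chi_{r'}$ satisfies
$\bar h(a)\bar h(b)\neq0$, then $\bar\chi_r(b)=\bar\chi_{r'}(a)=0$, and
$h=(\chi_r+\chi_{r'})/2$ does. Thus Proposition \ref{prop:rule} applies to
every finite $\eta$.

The rule uses countably many correlations. By Proposition \ref{prop:Q},
almost surely each of them equals the corresponding limit
$\lim_m\hat Q^m_\bd(\bphi)$. Run the rule on these limits, and define
$\hat\eta$ by
\[
\hat\eta(z)((-\infty,r])=\alpha((-\infty,r])+R(z,\chi_r),
\qquad z\in\Z,\ r\in\Q.
\]
On the Borel set of observation sequences for which this procedure does
not define a stochastic scenery, put $\hat\eta\equiv\alpha$. Only limits,
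continuous operations and countably many tests are involved, so $\hat\eta$
is a measurable function of $X$.

By Proposition \ref{prop:rule}, almost surely the right-hand side equals
$\eta(Tz)((-\infty,r])$ for all $z$ and $r$, where $T$ is determined by
$\eta$. Hence $\hat\eta=\eta\circ T$ almost surely.
\end{proof}

\section{Unsolved Problems}\label{sec:open}

The argument above does not settle the three questions raised in
\cite{LP}.

\begin{enumerate}
\item Which infinite sets of sites can carry biased coins without losing
identifiability? Proposition \ref{prop:rule} depends on having both a
leftmost and a rightmost biased coin.

\item Levin and Peres conjectured that an asymmetric walk with mean zero
and finite variance determines $\eta$ up to a shift. The obvious approach
is to show that the vectors $(P^t(0,j))_{|j|\le m}$, $t\ge1$, span
$\R^{2m+1}$. This is false whenever $q$ is supported in $[-m,m]$, because
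exchangeability of the steps gives
\[
\sum_j j\,q(j)\,P^t(0,-j)=\E[S_1;\,S_{t+1}=0]
=\frac{\E[S_{t+1};\,S_{t+1}=0]}{t+1}=0.
\]
So a proof for such walks cannot rest on the direct analogue of Lemma
\ref{lem:span}.

\item Does Theorem \ref{thm:main} extend to null-recurrent Markov chains
with $\sum_nP^n(x,x)^2=\infty$, with automorphisms of the chain in place
of isometries?
\end{enumerate}

\end{document}
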